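\documentclass[reqno,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,bm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Rm}{\mathbb R^m}
\newcommand{\T}{{\bf T}}
\newcommand{\f}{{\bf f}}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\ww}{{\bf w}}
\newcommand{\e}{{\bf e}}
\newcommand{\A}{\boldsymbol{\mathcal A}}
\newcommand{\gen}{\boldsymbol{A}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

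\title[A dichotomy for systems of Kolmogorov equations]{Invariant measures and convergence to equilibrium for systems of Kolmogorov equations: a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Systems of Kolmogorov equations, unbounded coefficients, systems of invariant measures, asymptotic behaviour, simultaneous triangularization, quadratic growth.}
\subjclass[2020]{35B40, 35K40, 37L40, 47D06, 35B44.}

\begin{abstract}
We determine the systems of Kolmogorov equations, coupled at the first order, to which the ergodic theory of scalar diffusions extends. In dimension $d\ge2$, and under a Lyapunov condition, we prove that uniqueness of invariant measures and convergence to equilibrium hold for every compactly supported change of the scalar drift if and only if the coupling matrices are simultaneously triangularizable over $\R$. If they are not, then, however small they are, a smooth scalar drift makes the semigroup reproduce any prescribed finite-dimensional linear dynamics, up to a time scale. As an application, we show that the same algebraic condition characterizes the linear classes of couplings for which bounded solutions to parabolic systems with quadratic growth are H\"older continuous.
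\end{abstract}

\maketitle

\section{Introduction}
In this paper we determine the couplings for which the ergodic theory of a single Kolmogorov equation carries over to the parabolic system $D_t\uu=\A\uu$. Here, $\uu$ is defined in $(0,+\infty)\times\Rd$ and takes values in $\Rm$, and
\begin{equation}\label{op}
\A\uu=\cA\uu+\sum_{k=1}^dB_k(x)D_k\uu,\qquad\;\,\cA={\rm Tr}(Q(x)D^2)+\langle{\bf b}(x),\nabla\rangle .
\end{equation}
The scalar operator $\cA$ acts on each component, the $B_k(x)$ are real $m\times m$ matrices, and the coefficients may be unbounded. Let $\T(t)$ be the associated semigroup in $C_b(\Rd;\Rm)$. Following Addona, Angiuli and Lorenzi \cite{AAL}, we say that a vector $\bm\mu=(\mu_1,\ldots,\mu_m)$ of finite signed Borel measures is a {\it system of invariant measures} if
\begin{equation}\label{inv}
\sum_{j=1}^m\int_{\Rd}(\T(t)\f)_jd\mu_j=\sum_{j=1}^m\int_{\Rd}f_jd\mu_j,\qquad\;\,t>0,\;\,\f\in C_b(\Rd;\Rm).
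\end{equation}
The vector $\bm\mu(\Rd)\in\Rm$ will be called its {\it mass}.

For $m=1$ the picture is classical. A Lyapunov function yields an invariant probability measure, this measure is unique, and every bounded solution converges to the mean of its initial datum. These are the theorems of Has'minskii and Doob (see \cite{Has,Lo}). They impose nothing on the drift in bounded regions: one may add to it any smooth vector field with compact support.

For equations coupled only through a potential, similar results are proved in \cite{AALw,AL,AnL,GGK} and, in bounded domains, in \cite{DG}, mostly under sign or dissipativity conditions which provide a maximum principle. A coupling of the first order is harder to handle, since it destroys positivity unless it is diagonal (see \cite{Ot}). The closest work to ours is \cite{AAL}. There, $m$ systems of invariant measures are constructed. They span all those with a suitable finite moment, and they describe the limit of $\T(t)\f$ as $t$ tends to $+\infty$. The proofs rest on a gradient estimate, which requires that, at {\em every} point, the dissipativity of ${\bf b}$ prevails over the size of the $B_k$ and of their derivatives. The scalar theory needs nothing of this kind. It is therefore natural to ask when such a condition can be replaced by one at infinity. Is this possible for all couplings, or at least for the small ones, or for the symmetric ones?

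We answer this question completely when $d\ge2$. We say that the coupling is {\it triangularizable} if there is a basis of $\Rm$ in which all the matrices $B_k(x)$, $x\in\Rd$, $k=1,\ldots,d$, are triangular. Under a Lyapunov condition, we consider the whole family of operators
\begin{equation}\label{Av}
\A_{\vv}=\A+\langle\vv,\nabla\rangle,\qquad\;\,\vv\in C^\infty_c(\Rd;\Rd),
\end{equation}
which share the diffusion, the coupling and the behaviour at infinity. Our main result, Theorem \ref{main}, is that only two cases occur.

If the coupling is triangularizable, then the scalar theory holds for every $\vv$. Each vector of $\Rm$ is the mass of exactly one system of invariant measures with finite moment, and solutions converge to equilibrium exponentially fast (Theorem \ref{doob}).

If it is not, then each of these properties fails for some $\vv$, no matter how small the matrices $B_k$ are. There are drifts for which bounded data generate exponentially growing solutions. There are drifts with arbitrarily many linearly independent systems of invariant measures, and drifts for which some mass is not attained. All of this follows from a realization theorem (Theorem \ref{real}): for every real matrix $\Lambda$ and every small $\eta>0$, there is a $\vv$ such that the semigroup acts as $e^{\eta t\Lambda}$ on a finite-dimensional invariant subspace. We stress that the coupling is given, and that we choose only one vector field, the same for all the equations. In particular, neither smallness nor symmetry of the coupling can replace the pointwise condition of \cite{AAL}. The theorem does not say which alternative behaviour a single non-triangularizable operator has: by \cite{AAL}, some of them do converge to equilibrium.

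One motivation for studying \eqref{op} comes from stochastic differential games (see \cite{AALT}), which also lead to systems with quadratic growth in the gradient. Bensoussan and Frehse \cite{BF} proved that bounded solutions to such systems are regular under a triangular structure condition. Triangular structures also play a central role for systems of backward stochastic equations \cite{XZ,JZ,Ja}. Without structure, counterexamples are known for particular couplings, such as rotations (see \cite{CDY} and the discussion of \'Emery's example in \cite{Ja}). In self-similar variables, a singular point is governed by an operator \eqref{op} whose scalar part is of Ornstein--Uhlenbeck type. This allows us to show, in Theorem \ref{quad}, that a linear class of couplings containing the identity admits a H\"older estimate if and only if it is triangularizable.

Let us describe the proof of the realization theorem. We use the scalar drift to make the system behave like a finite network. Along a thin channel, the flux is multiplied by a product of matrices close to $\exp(tB_k(x))$, up to scalar factors. If the coupling is not triangularizable, some limit of such products reverses a vector. As a result, the network behaves like a Markov chain whose rates may have either sign. A fixed point argument then turns an approximate realization into an exact one.

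Several tools come from other contexts. Approximating a graph and correcting the error by a topological argument is the method by which Colin de Verdi\`ere \cite{CdV} prescribed finitely many eigenvalues of a Laplacian. High-contrast media are used to produce discrete interactions in \cite{CS}. That an oscillating incompressible flow acts as an additional diffusion is a classical fact in homogenization \cite{FP,Ta}. Realization results for semilinear equations, in which the nonlinearity is at one's disposal, are due to Pol\'a\v cik and others (see e.g.\ \cite{Po}).

The paper is organized as follows. Section \ref{s2} contains the assumptions and some standard facts on the semigroup in a weighted space. In Section \ref{s3} we state the main theorems and prove all of them except the realization theorem, to which Section \ref{s4} is devoted. Section \ref{s5} deals with quadratic systems. An algebraic lemma and a homogenization lemma are proved in Appendix \ref{app}.

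\subsection*{Notation}
Bold letters denote vector-valued functions, $J\uu$ is the spatial Jacobian matrix of $\uu$, and $\e_j$ is the $j$-th vector of the canonical basis. Arrays of vectors carry the Euclidean norm, and matrices acting on them carry the operator norm. If $U=(\uu^1,\ldots,\uu^n)$ and $\Lambda$ is an $n\times n$ matrix, then $U\Lambda$ has columns $\sum_b\Lambda_{ba}\uu^b$. Differential operators act on $U$ column by column. Real spaces are complexified when we speak of spectra. The letter $c$ stands for positive constants whose value is immaterial.

\section{Assumptions and preliminary results}\label{s2}
The following conditions are in force in Sections \ref{s2}--\ref{s4}.

\begin{hyp}\label{H}
\begin{enumerate}[\rm(i)]
\item
The entries of $Q=Q^*$, ${\bf b}$ and $B_1,\ldots,B_d$ belong to $C^{1+\alpha}_{\rm loc}(\Rd)$ for some $\alpha\in(0,1)$, and the least eigenvalue $\lambda_Q(x)$ of $Q(x)$ has a positive infimum;
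\item
there is $\kappa\ge0$ such that $|\sum_kB_k(x)p_k|^2\le\kappa^2\lambda_Q(x)\sum_k|p_k|^2$ for all $x\in\Rd$ and $p_1,\ldots,p_d\in\Rm$;
\item
there are $a_*>0$, $c_*>\kappa^2/2$ and a function $1\le\varphi\in C^2(\Rd)$, tending to $+\infty$ at infinity, such that $\cA\varphi\le a_*-c_*\varphi$.
\end{enumerate}
\end{hyp}

Apart from the inequality $c_*>\kappa^2/2$, these are the first three hypotheses of \cite{AAL}. The inequality is no restriction when $\cA\varphi/\varphi$ tends to $-\infty$. Each operator \eqref{Av} satisfies Hypotheses \ref{H} with the same $\kappa$, $c_*$ and $\varphi$. We denote its semigroup by $\T_{\vv}(t)$.

\begin{example}\label{ex}
Let $Q=(1+|x|^2)^pQ^0$, ${\bf b}=-b_0(1+|x|^2)^rx$ and $B_k=(1+|x|^2)^{p/2}B_k^0$. Suppose that $r>p\ge0$, $b_0>0$, the entries of $Q^0$ and $B^0_k$ are in $C^{1+\alpha}_b(\Rd)$, and $Q^0$ is uniformly positive definite. Then Hypotheses \ref{H} hold with $\varphi=1+|x|^2$, whatever the size of the $B^0_k$. They also hold when $Q=I$, ${\bf b}=-b_0x$ and the $B_k$ are smooth and bounded: take $\varphi=(1+|x|^2)^h$ with $h$ large.
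\end{example}

By \cite[Theorem 2.9]{AALT}, for each $\f\in C_b(\Rd;\Rm)$ the equation $D_t\uu=\A\uu$ has a unique classical solution $\T(\cdot)\f$ which has initial value $\f$ and is bounded in each strip $[0,T]\times\Rd$. We shall work in the larger space
\begin{equation*}
X=\{\f\in C(\Rd;\Rm):|\f|^2=o(\varphi)\text{ at infinity}\},\qquad\;\,\|\f\|_X=\sup_{\Rd}\varphi^{-1/2}|\f|,
\end{equation*}
in which $C_c^\infty(\Rd;\Rm)$ is dense. Its dual consists of the vector measures such that $\sqrt\varphi\in L^1(\Rd,|\mu_j|)$ for every $j$. We denote by $\mathcal I$, and by $\mathcal I_{\vv}$ in the case of $\A_{\vv}$, the space of the systems of invariant measures with this finite moment. The classification in \cite{AAL} also assumes a finite moment, of order at least this one.

Hypothesis \ref{H}(ii) and Young's inequality give
\begin{equation}\label{kato}
\cA|\uu|^2\ge2\langle\A\uu,\uu\rangle-\frac{\kappa^2}2|\uu|^2,\qquad\;\,\uu\in C^2(\Rd;\Rm).
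\end{equation}
We set $\omega=\frac12(c_*-\frac{\kappa^2}2)>0$.

\begin{prop}\label{qc}
$\T(t)$ extends to a strongly continuous semigroup in $X$. Its generator $\gen$ has the following properties.
\begin{enumerate}[\rm(i)]
\item
For $\f\in X$, $\T(\cdot)\f$ is the only classical solution in $C([0,+\infty);X)$ with initial value $\f$. Moreover, $D(\gen)$ embeds continuously in $W^{2,p}_{\rm loc}(\Rd;\Rm)$ for every $p<+\infty$, and $\gen=\A$ on $D(\gen)$.
\item
The operator $\lambda-\gen$ is Fredholm of index zero if $\re\lambda>-\omega$. The part of the spectrum of $\gen$ in $\{\re\lambda\ge0\}$ is finite, and its spectral projection $P$ has finite rank. The norm of $\T(t)(I-P)$ decays exponentially.
\item
$\dim\mathcal I=\dim\ker\gen$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\uu\in C([0,+\infty);X)$ be a classical solution with initial value $\f$. By \eqref{kato}, $e^{-\kappa^2t/2}|\uu|^2$ is a subsolution of $D_t-\cA$. We compare it, in large balls, with the supersolution
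\[
\|\f\|_X^2\Big(e^{-c_*t}\varphi+\frac{a_*}{c_*}(1-e^{-c_*t})\Big)+\delta e^{a_*t}\varphi
\]
and let $\delta$ tend to $0$. We obtain
\begin{equation}\label{pt}
|\uu(t,\cdot)|^2\le\Big(e^{-2\omega t}\varphi+\frac{a_*}{c_*}e^{\kappa^2t/2}\Big)\|\f\|_X^2 .
\end{equation}
If $\f$ is bounded, then $\T(\cdot)\f\in C([0,+\infty);X)$. Hence \eqref{pt}, density and the interior Schauder estimates give the extension and the first part of (i). For large $\lambda$, the functions $\uu_n=\int_{1/n}^ne^{-\lambda t}\T(t)\f\,dt$ are of class $C^2$. In $X$, we have $\uu_n\to(\lambda-\gen)^{-1}\f$ and $(\lambda-\A)\uu_n\to\f$. The interior $L^p$-estimates now give the rest of (i).

Fix $t>0$ and let $\vartheta$ be a cut-off function which equals $1$ in a large ball. The operator $\vartheta\T(t)$ is compact, by the Schauder estimates. By \eqref{pt}, the norm of $(1-\vartheta)\T(t)$ is at most $e^{-\omega t}+o(1)$ as the ball grows. Thus, the essential growth bound of the semigroup is at most $-\omega$, and (ii) follows from \cite[Corollary IV.2.11 and Theorem V.3.1]{EN}. Finally, $\mathcal I$ is the annihilator of the range of $\gen$, and $\gen$ has index zero.
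\end{proof}

The next lemma shows that solutions are controlled at infinity by their values on a sphere.

\begin{lemm}\label{ext}
There exist $R_0>0$, $\theta\in(0,1)$ and $\delta_0\in(0,\omega)$ with the following property. Let $r\ge R_0$ and let $\Lambda$ be a real $n\times n$ matrix with $|\Lambda|\le\delta_0$. Suppose that $U=(\uu^1,\ldots,\uu^n)$ is continuous for $|x|\ge r$, is a classical solution of $\A U=U\Lambda$ for $|x|>r$, and satisfies $|U|^2=o(\varphi)$. Then
\begin{equation*}
|U(x)|^2\le\varphi(x)^\theta\max_{|y|=r}|U(y)|^2,\qquad\;\,|x|\ge r.
\end{equation*}
\end{lemm}

\begin{proof}
Choose $\delta_0$, $\theta$ and $c_2$ such that $c_1:=\kappa^2/2+2\delta_0<c_2<\theta c_*$. Since $\cA\varphi^\theta\le\theta\varphi^{\theta-1}\cA\varphi$, there is $R_0$ such that $\cA\varphi\le-c_2\varphi$ and $\cA\varphi^\theta\le-c_2\varphi^\theta$ for $|x|\ge R_0$. Set $h=|U|^2-\varphi^\theta\max_{|y|=r}|U|^2$. By \eqref{kato}, $\cA h\ge-c_1h$. Moreover, $h\le0$ on the sphere and $h/\varphi$ vanishes at infinity. If $h/\varphi$ had a positive maximum $s$, at the maximum point we would get $\cA h\le s\cA\varphi\le-c_2h<-c_1h$. This is a contradiction.
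\end{proof}

\section{Systems of invariant measures and asymptotic behaviour}\label{s3}
We can now state the main result.

\begin{thm}\label{main}
Let $d\ge2$. The following properties are equivalent, where in {\rm(b)--(e)} the field $\vv$ ranges over $C_c^\infty(\Rd;\Rd)$.
\begin{enumerate}[\rm(a)]
\item
The coupling is triangularizable.
\item
For every $\vv$ and every $\f\in C_b(\Rd;\Rm)$, $\T_{\vv}(t)\f$ converges pointwise as $t$ tends to $+\infty$.
\item
For every $\vv$, $\f\in C_b(\Rd;\Rm)$ and $x\in\Rd$, $\limsup_{t\to+\infty}t^{-1}\log|(\T_{\vv}(t)\f)(x)|\le0$.
\item
For every $\vv$, the space $\mathcal I_{\vv}$ has dimension $m$.
\item
For every $\vv$, each vector of $\Rm$ is the mass of an element of $\mathcal I_{\vv}$.
\end{enumerate}
If they fail, then $\sup_{\vv}\dim\mathcal I_{\vv}=+\infty$.
\end{thm}

It is a consequence of the next two theorems, which describe the two cases more precisely.

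\begin{thm}\label{doob}
Let the coupling be triangularizable. Then $\mathcal I$ has a basis $\bm\mu^1,\ldots,\bm\mu^m$ with $\bm\mu^i(\Rd)=\e_i$, and there are $c,\omega'>0$ such that
\begin{equation*}
\bigg|(\T(t)\f)_i(x)-\sum_{j=1}^m\int_{\Rd}f_jd\mu^i_j\bigg|\le ce^{-\omega't}\sqrt{\varphi(x)}\,\|\f\|_X
\end{equation*}
for all $t>0$, $x\in\Rd$, $\f\in X$ and $i=1,\ldots,m$.
\end{thm}

\begin{thm}\label{real}
Let $d\ge2$ and suppose that the coupling is not triangularizable. Then there exist $\ww\in\Rm\setminus\{0\}$ and $R>0$ with the following property. Let $n\ge2$ and let $\Lambda$ be any real $n\times n$ matrix whose rows have sum zero. For every sufficiently small $\eta>0$, there exist $\vv\in C_c^\infty(B(0,R+1);\Rd)$ and linearly independent functions $\uu^1,\ldots,\uu^n\in X$ such that
\begin{equation}\label{realeq}
\sum_{a=1}^n\uu^a\equiv\ww,\qquad\;\,\T_{\vv}(t)\uu^a=\sum_{b=1}^n(e^{\eta t\Lambda})_{ba}\uu^b,\qquad\;\,t>0,\;\,a=1,\ldots,n.
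\end{equation}
\end{thm}

The condition on the rows only reflects the fact that constants are stationary. If $\Lambda_0$ is any real square matrix, then $0\oplus\Lambda_0$ is similar to a matrix satisfying it. Thus, every finite-dimensional linear flow occurs.

\begin{proof}[Proof of Theorem \ref{doob}]
By the Gram--Schmidt process, we may assume that the $B_k(x)$ are lower triangular in an orthonormal basis, which we use as coordinates. Set $\cA_i=\cA+\sum_k(B_k)_{ii}D_k$. By Hypothesis \ref{H}(ii), the vector $((B_k)_{ii})_k$ has length at most $\kappa\sqrt{\lambda_Q}$. Therefore,
\begin{equation}\label{sqrt}
2\sqrt\varphi\,\cA_i\sqrt\varphi\le\cA\varphi-2\lambda_Q|\nabla\sqrt\varphi|^2+2\kappa\sqrt{\lambda_Q\varphi}\,|\nabla\sqrt\varphi|\le\cA\varphi+\frac{\kappa^2}2\varphi<0
\end{equation}
outside a ball.

{\em Step 1.} Let $u\in C^2(\Rd;\mathbb C)$ satisfy $|u|^2=o(\varphi)$ and $\cA_iu=\lambda u+\gamma$, where $\re\lambda\ge0$ and $\gamma\in\mathbb C$. We claim that $u$ is constant. Suppose not. If $\lambda\neq0$, we add a constant to $u$ so that $\gamma=0$, and we set $h=|u|$. If $\lambda=0$, one of the functions $\pm\re u$, $\pm\operatorname{Im}u$ is a nonconstant subsolution. We call it $h$, after adding a constant which makes it positive somewhere.

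In both cases $h=o(\sqrt\varphi)$, and $\cA_ih\ge0$ in the nonempty set $\{h>0\}$. By \eqref{sqrt}, for small $\delta>0$ the function $h-\delta\sqrt\varphi$ attains its positive maximum in a ball independent of $\delta$. Letting $\delta$ tend to $0$, we see that $h$ attains its supremum. By the strong maximum principle, $h$ is constant. This is a contradiction if $\lambda=0$. If $\lambda\neq0$, we get
\[
0=\cA_i|u|^2\ge2\re\lambda\,|u|^2+2\lambda_Q|\nabla u|^2,
\]
which is again a contradiction.

{\em Step 2.} Let $E$ be the range of the projection $P$ in Proposition \ref{qc}. It is a finite-dimensional space of $C^2$ functions and it contains the constants. It is invariant under $\A$, whose eigenvalues in $E$ have nonnegative real part. We show, by induction on $i$, that the $i$-th component of every $\uu\in E$ is constant. If this holds for the previous components, then $(\A\uu)_i=\cA_iu_i$ for $\uu\in E$. Hence, the space $E_i=\{u_i:\uu\in E\}$ is invariant under $\cA_i$, whose eigenvalues in $E_i$ have nonnegative real part. By Step 1, $\cA_i$ has no eigenvector in the quotient of $E_i$ by the constants. Thus, this quotient is trivial.

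We conclude that $P$ maps $X$ onto the constants and that $P\T(t)=\T(t)P=P$. The functionals $\f\mapsto(P\f)_i$ define systems $\bm\mu^i\in\mathcal I$ of mass $\e_i$. They form a basis by Proposition \ref{qc}(iii), and the estimate follows from Proposition \ref{qc}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (a) holds, then Theorem \ref{doob}, applied to $\A_{\vv}$, gives (b)--(e). Suppose that (a) fails. We apply Theorem \ref{real} three times.

With $\Lambda=0$, Proposition \ref{qc}(iii) gives $\dim\mathcal I_{\vv}\ge n$. Since $n$ is arbitrary, (d) fails and the last assertion holds.

With $\Lambda=\left(\begin{smallmatrix}1&-1\\1&-1\end{smallmatrix}\right)$, we get $\T_{\vv}(t)\uu^1=\uu^1+\eta t\ww$. Formula \eqref{inv} extends to $X$ for the elements of $\mathcal I_{\vv}$. Hence, the mass of each of them is orthogonal to $\ww$, and (e) fails.

With $\Lambda=\left(\begin{smallmatrix}1&-1\\0&0\end{smallmatrix}\right)$, the generator has the eigenvalue $\eta>0$. Let $P_+\neq0$ be its spectral projection relative to $\{\re\lambda>0\}$. By density, there are $\f\in C_c^\infty(\Rd;\Rm)$ and $x\in\Rd$ such that $(P_+\f)(x)\neq0$. Then $(\T_{\vv}(t)P_+\f)(x)$ is a nontrivial exponential polynomial in $t$, whose exponents have positive real part. On the other hand, $\T_{\vv}(t)(I-P_+)\f$ grows at most polynomially, by Proposition \ref{qc}(ii). Hence, (c) fails, and so does (b).
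\end{proof}

\begin{example}
Symmetric matrices are simultaneously triangularizable if and only if they commute. Let $d=m=2$, $\cA=\Delta-\langle x,\nabla\rangle$, and
\[
B_1=\epsilon\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\;\,B_2=\epsilon\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
For small $\epsilon>0$, all the hypotheses of \cite{AAL} are satisfied and $\T(t)$ converges. Nevertheless, for every $\epsilon>0$, a compactly supported scalar drift makes the system exponentially unstable.
\end{example}

\begin{rmk}
The condition $d\ge2$ cannot be dropped. If $d=1$ and $\uu\in\ker\gen$, then Lemma \ref{ext} shows that $\uu-\uu(R_0)$ vanishes in $[R_0,+\infty)$. Since $\uu'$ solves a linear first-order differential equation, $\uu$ is constant. Thus, (d) holds for every coupling.
\end{rmk}

\section{Proof of the realization theorem}\label{s4}
In this section $d\ge2$, the coupling is not triangularizable, and $\Lambda$ is as in Theorem \ref{real}. We write
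\begin{equation*}
\A\uu=\dv(Q\nabla\uu)+\sum_{k=1}^d\widehat B_kD_k\uu,\qquad\;\,\widehat B_k=B_k+\Big(b_k-\sum_{h=1}^dD_hq_{hk}\Big)I .
\end{equation*}
The matrices $\widehat B_k(x)$ and $B_k(x)$ have the same invariant subspaces. We first solve the problem on a graph. We then approximate the graph by a network of channels, the network by a medium with rough coefficients, and the medium by a smooth drift. Finally, we remove the error.

\subsection{Reversing a vector}
Let $G$ be the group generated by the matrices $\exp(t\widehat B_k(x))$, with $t\in\R$, $x\in\Rd$ and $k=1,\ldots,d$. The next lemma is the only place where the algebraic assumption is used.

\begin{lemm}\label{rev}
There exist a vector $\ww\neq0$, a subspace $W\ni\ww$ invariant under all the $B_k(x)$, and $g_1,\ldots,g_N\in G$ such that
\begin{equation}\label{cone}
W=\bigg\{\sum_{\nu=1}^N\tau_\nu g_\nu\ww:\tau_1,\ldots,\tau_N>0\bigg\}.
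\end{equation}
\end{lemm}

\begin{proof}
The closure $\overline G$ of $G$ in $GL_m(\R)$ is a Lie group, whose Lie algebra contains all the $\widehat B_k(x)$. By Lemma \ref{lie}, this algebra contains a matrix $H$ with a nonreal eigenvalue $\lambda$. Then $g_0=\exp(\pi H/\operatorname{Im}\lambda)\in\overline G$ has a negative eigenvalue. Let $\ww$ be a corresponding real eigenvector and let $W$ be the span of $G\ww$. It is invariant under $G$ and, hence, under each $\widehat B_k(x)$.

Choose $h_1,\ldots,h_l\in G$ such that the vectors $h_j\ww$ form a basis of $W$. The convex hull of the vectors $h_j\ww$ and $h_jg_0\ww$ is a neighbourhood of $0$ in $W$. This remains true if $g_0$ is replaced by a nearby element of $G$, and it implies \eqref{cone}.
\end{proof}

From now on, all vector-valued functions take values in $W$. The symbols $X$, $\gen$, $\widehat B_k$ and $g_\nu$ refer to the restriction to $W$, which still satisfies Hypotheses \ref{H}. We write each $g_\nu^{-1}$ as a product of matrices $\exp(t\widehat B_k(x))$. We fix $R\ge R_0$ such that $\cO=B(0,R)$ contains the finitely many points $x$ involved.

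\subsection{A planar graph}
We consider a directed graph with vertices $(h,j)$, where $0\le h\le n^2$ and $1\le j\le n$. The vertex $(0,i)$ is called the $i$-th {\it terminal}. Each arrow $e$ carries a matrix $g_e$ and a number $\tau_e>0$, and there are two kinds of arrows.
\begin{enumerate}[\rm(1)]
\item
For $h\ge1$, one arrow goes from $(h,j)$ to $(h-1,j)$ and, if $j<n$, one goes to $(h-1,j+1)$. These have $g_e=I$ and $\tau_e=1$.
\item
For $h\in I_i:=\{(i-1)n+1,\ldots,in\}$, $N$ arrows go from the $i$-th terminal to $(h,1)$. The $\nu$-th of them has $g_e=g_\nu$ and $\tau_e=\tau_{h,\nu}$, a free parameter.
\end{enumerate}
The graph is planar. Indeed, the arrows (1) can be drawn as segments in the rectangle $[0,n^2]\times[1,n]$. The arrows (2) can be drawn as nested arcs outside the rectangle, around the corner $(0,1)$.

Suppose that two linear operators $C_e$, $C'_e$ on $W$ are attached to each arrow. For a $W$-valued function $\xi$ on the vertices, we set
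\begin{equation}\label{flux}
F_p(\xi)=\sum_{e:p\to q}\tau_eC_e(\xi_q-\xi_p)+\sum_{e:q\to p}\tau_eC'_e(\xi_q-\xi_p).
\end{equation}
We call the graph {\it well posed} if the equations $F_p(\xi)=0$, at the vertices other than the terminals, determine $\xi$ uniquely from its values $\xi_1,\ldots,\xi_n$ at the terminals. In this case, its {\it response} is the linear map on $W^n$ which sends $(\xi_i)$ to the values $(F_i(\xi))$ at the terminals. We let responses act on arrays $\Xi\in W^{n\times n}$ column by column. Finally, we set
\begin{equation*}
\Xi^0=(\delta_{ia}\ww)_{i,a},\qquad\;\,Y=\Big\{z\in W^{n\times n}:\sum_az_{ia}=0\text{ for every }i\Big\}.
\end{equation*}
Note that $\Xi^0\Lambda=(\Lambda_{ia}\ww)\in Y$.

\begin{lemm}\label{graph}
For $C_e=g_e$ and $C'_e=0$ the graph is well posed. Let $Z_\tau$ be its response. There exist $r>0$ and an affine map $y\mapsto\tau(y)$, defined on $Y$, such that all the entries of $\tau(y)$ are positive for $|y|\le r$ and
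\begin{equation}\label{ideal}
Z_{\tau(y)}\Xi^0-\Xi^0\Lambda=y.
\end{equation}
\end{lemm}

\begin{proof}
The equations read $\xi_{h,j}=\frac12(\xi_{h-1,j}+\xi_{h-1,j+1})$ for $j<n$, and $\xi_{h,n}=\xi_{h-1,n}$. They can be written as $\xi_{h,\cdot}=\Pi\xi_{h-1,\cdot}$, with $\Pi$ an invertible stochastic matrix. So the graph is well posed.

Let $\pi_h$ be the first row of $\Pi^h$. For $h<n$, its last nonzero entry is the $(h+1)$-th. Hence, $\pi_0,\ldots,\pi_{n-1}$ form a basis of $\R^n$. Since $\Pi$ is invertible, so do the $\pi_h$ with $h\in I_i$. Consequently, the vectors $\pi_h-\e_i$, $h\in I_i$, span the hyperplane of the vectors with sum zero. Now,
\begin{equation*}
(Z_\tau\Xi^0)_{ia}=\sum_{h\in I_i}(\pi_{h,a}-\delta_{ia})\sum_{\nu=1}^N\tau_{h,\nu}g_\nu\ww .
\end{equation*}
The sets $I_i$ are disjoint. Therefore, by \eqref{cone}, the linear map $\tau\mapsto Z_\tau\Xi^0$ sends the open positive orthant onto $Y$. It suffices to take a positive $\tau(0)$ which is mapped to $\Xi^0\Lambda$, and to add to it a linear right inverse of this map.
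\end{proof}

We set $\cK=\{\tau(y):|y|\le r\}$ and $\varepsilon=r/(2|\Xi^0|)$.

\subsection{Channels and links}
A {\it channel} is an open right circular cylinder $\Gamma$ (a rectangle if $d=2$), whose axis is oriented in a direction $\varsigma\e_k$, with $\varsigma=\pm1$. It carries a constant $\rho_\Gamma>0$ and a bounded continuous vector field $\bm\phi$. A {\it link} is a finite ordered list of channels.

Putting the oriented axes of the channels of a link one after the other, we obtain an interval $[0,\ell]$. If $\Sigma_s$ is the cross-section corresponding to $s\in[0,\ell]$, we set
\begin{equation*}
a(s)=\rho_\Gamma\int_{\Sigma_s}q_{kk},\qquad\;\,\beta(s)=\varsigma\rho_\Gamma\int_{\Sigma_s}(\widehat B_k+\phi_kI),
\end{equation*}
where $\Gamma$, $k$ and $\varsigma$ refer to the channel containing $\Sigma_s$. We consider the equation
\begin{equation}\label{ode}
(a\uu')'+\beta\uu'=0\qquad\text{in }(0,\ell).
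\end{equation}
Let $S$ solve $S'=-a^{-1}\beta S$, with $S(0)=I$. Every weak solution of \eqref{ode} satisfies $(a\uu')(s)=S(s)(a\uu')(0)$. Suppose that $\int_0^\ell a^{-1}S\,ds$ is invertible, denote its inverse by $C$, and set $C'=S(\ell)C$. Then a solution is determined by its values at the end points, and
\begin{equation}\label{ends}
(a\uu')(0)=C(\uu(\ell)-\uu(0)),\qquad\;\,-(a\uu')(\ell)=C'(\uu(0)-\uu(\ell)).
\end{equation}
If all the constants $\rho_\Gamma$ are multiplied by the same number, so are $C$ and $C'$.

\begin{lemm}\label{link}
For every $\delta>0$ one can attach a link to each arrow $e$, in such a way that the corresponding operators are defined and satisfy $|C_e-g_e|+|C'_e|<\delta$. The closures of all the channels can be taken pairwise disjoint and contained in $\cO$.
\end{lemm}

\begin{proof}
Write $g_e^{-1}=\exp(t_l\widehat B_{k_l}(x_l))\cdots\exp(t_1\widehat B_{k_1}(x_1))$, with $l=0$ if $g_e=I$. For each factor we choose a small ball close to $x_j$, and we choose one more ball for each arrow. We take all these balls pairwise disjoint and contained in $\cO$.

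In the $j$-th ball we place disjoint thin channels with direction $-\operatorname{sign}(t_j)\e_{k_j}$, with total length $|t_j|q_{k_jk_j}(x_j)$ and with $\bm\phi=0$. On these channels $a^{-1}\beta$ does not depend on $\rho_\Gamma$, and it is uniformly close to $-\operatorname{sign}(t_j)\widehat B_{k_j}(x_j)/q_{k_jk_j}(x_j)$. We list the channels by increasing $j$ and call $s_0$ their total length. If the balls are small enough and close enough to the points $x_j$, then $S(s_0)$ is as close to $g_e^{-1}$ as we wish.

We complete the link with one channel, of direction $\e_1$, in the additional ball. Given $L>0$, we take $\bm\phi=Lq_{11}\e_1$ on this channel, and we choose its constant so that $a(s_0^+)=1/L$. On the other channels we take $\rho_\Gamma=L$. For $s\ge s_0$ we have $S(s)=e^{-L(s-s_0)}S_0(s)$, where $S_0$ is continuous, independent of $L$, and $S_0(s_0)=S(s_0)$. Therefore, as $L$ tends to $+\infty$, we have $S(\ell)\to0$ and
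\begin{equation*}
\int_0^\ell a^{-1}S\,ds=O(L^{-1})+\int_{s_0}^\ell Le^{-L(s-s_0)}\frac{a(s_0^+)}{a(s)}S_0(s)\,ds\longrightarrow S(s_0).
\end{equation*}
The assertion follows.
\end{proof}

Matrix inversion is continuous and $\cK$ is compact. So we can fix the links in such a way that the graph with the operators $C_e$, $C'_e$ is well posed, and its response $\widetilde Z_\tau$ satisfies
\begin{equation}\label{close}
|\widetilde Z_\tau-Z_\tau|<\varepsilon,\qquad\;\,\tau\in\cK.
\end{equation}

We now connect the channels. Subdivide each arrow into as many edges as there are channels in its link. Draw the resulting planar graph, with polygonal edges, in the intersection of $\cO$ with a plane through the origin. A thin neighbourhood of the drawing is a Lipschitz domain. Removing from it one short cylinder around each edge, we are left with one connected piece for each vertex.

Since $d\ge2$, these cylinders can be mapped onto the corresponding channels, with the prescribed orientation of the axes, by a diffeomorphism of $\Rd$ which is the identity outside $\cO$. One shrinks them, moves them one at a time and expands them again; this is the disc theorem (see \cite[Chapter 8, Section 3]{Hi}).

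We thus obtain a domain $\cN\Subset\cO$, with the $H^1$-extension property, which consists of the channels and of connected open {\it junctions}, one for each vertex of the subdivided graph. Each channel meets the rest of $\cN$ along its two bases, where it is attached to the junctions of its end points. We denote by $\Omega_i$ the junction of the $i$-th terminal and fix $\psi_i\in C_c^\infty(\Omega_i)$ with integral $1$. For $U=(\uu^1,\ldots,\uu^n)$ we set
\begin{equation*}
\Xi(U)=\bigg(\int_{\Rd}\psi_i\uu^a\,dx\bigg)_{i,a}\in W^{n\times n}.
\end{equation*}

\subsection{A high-contrast medium}
Let $\eta\in(0,1)$ satisfy $\eta|\Lambda|\le\delta_0$. A {\it medium} is a triple $(\rho,A,\bm\phi)$, consisting of a function, a $d\times d$ matrix field and a vector field, all measurable and locally bounded, such that
\begin{equation*}
\inf_{\Rd}\rho>0,\qquad\langle A\zeta,\zeta\rangle\ge\rho\langle Q\zeta,\zeta\rangle\;\text{ for }\zeta\in\Rd,
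\end{equation*}
and $(\rho,A,\bm\phi)=(\eta^2,\eta^2Q,0)$ outside $B(0,R+1)$. The matrix $A$ need not be symmetric. A {\it solution} in the medium is a pair $(U,z)\in H^1_{\rm loc}(\Rd;W^n)\times W^{n\times n}$ such that $|U|^2=o(\varphi)$ at infinity and, in the weak sense,
\begin{equation}\label{eq}
\dv(A\nabla U)+\rho\sum_{k=1}^d(\widehat B_k+\phi_kI)D_kU-\eta\rho\,U\Lambda=\sum_{i=1}^n\psi_iz_i ,
\end{equation}
where $z_i$ is the $i$-th row of $z$. Our goal is to find a solution with $z=0$.

Set $\|(U,z)\|=\|U\|_{L^2(B(0,R+2))}+|z|$. Outside $B(0,R+1)$, equation \eqref{eq} reads $\A U=\eta U\Lambda$. Hence, the interior estimates and Lemma \ref{ext} give
\begin{equation}\label{tail}
|U(x)|^2\le c\|(U,z)\|^2\varphi(x)^\theta,\qquad\;\,|x|\ge R+\tfrac32,
\end{equation}
with $c$ independent of the medium and of $\eta$.

We say that a family of media, indexed by $\tau\in\cK$, is {\it accurate} if, for every $\tau$, every solution $(U,z)\neq0$ in the corresponding medium satisfies
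\begin{equation}\label{acc}
|z-Z_\tau\Xi(U)+\Xi(U)\Lambda|<\varepsilon|\Xi(U)|.
\end{equation}
In particular, this forces $\Xi(U)\neq0$. Accuracy is an a priori estimate: it does not assert that solutions exist.

Our first family has $A=\rho Q+\operatorname{diag}(s_1,\ldots,s_d)$, and $\bm\phi$ equal to the given fields in the channels and to zero elsewhere. The functions $\rho$ and $s_h$ are defined as follows:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
region & $\rho$ & $s_h$\\ \hline
channel $\Gamma$ of the arrow $e$, parallel to $\e_k$ & $\tau_e\rho_\Gamma$ & $\eta^{-3}$ if $h\neq k$, \ $0$ if $h=k$\\
junction $\Omega_i$ of a terminal & $(\eta|\Omega_i|)^{-1}$ & $\eta^{-3}$\\
other junctions & $1$ & $\eta^{-3}$\\
$\cO\setminus\cN$ & $\eta^2$ & $\eta$\\
$\Rd\setminus\cO$ & $\eta^2$ & $0$
\end{tabular}
\end{center}

\begin{prop}\label{contrast}
This family is accurate for every sufficiently small $\eta$.
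\end{prop}

\begin{proof}
If not, there are sequences $\eta_j\to0$ and $\tau_j\to\tau$ in $\cK$, and solutions $(U_j,z_j)$ of norm $1$, which violate \eqref{acc}. By \eqref{tail}, $(U_j)$ is bounded in $L^2_{\rm loc}(\Rd)$. In Step 1 we omit the index $j$, and the constants do not depend on it. We fix $\vartheta\in C_c^\infty(B(0,R+3))$ such that $0\le\vartheta\le1$, and $\vartheta=1$ in a neighbourhood of $\overline{B(0,R+2)}$.

{\em Step 1.} We show that $(U_j)$ is bounded in $H^1_{\rm loc}(\Rd)$. Let $\lambda_A$ be the least eigenvalue of $A$. In each of the five regions, $\rho^2\le c\lambda_A$ and $\eta\rho\le c$. Testing \eqref{eq} with $\vartheta^2U$, we find that
\begin{equation*}
\int_{\Rd}\vartheta^2\langle A\nabla U,\nabla U\rangle\,dx\le c+c\int_{B(0,R+3)}\vartheta\sqrt{\lambda_A}\,|JU||U|\,dx .
\end{equation*}
So the left-hand side is bounded. Hence, $U$ is bounded in $H^1(\cN)$. Moreover, its gradient in the junctions and its transversal derivatives in the channels are $O(\eta^{3/2})$ in $L^2$.

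Let $V$ be an extension of $U|_{\cN}$ which is bounded in $H^1_0(\cO)$. We test \eqref{eq} with $\vartheta^2(U-V)$, which vanishes in $\cN$, and divide by $\eta$. This gives
\begin{equation*}
\|JU\|^2_{L^2(\cO\setminus\cN)}+\eta\|\vartheta JU\|^2_{L^2(\Rd\setminus\cN)}\le c\big(1+\|JU\|_{L^2(\cO\setminus\cN)}+\eta\|\vartheta JU\|_{L^2(\Rd\setminus\cN)}\big).
\end{equation*}
Thus, $U$ is bounded in $H^1(\cO)$.

Now let $V$ be an extension of $U|_{\cO}$ which is bounded in $H^1_0(B(0,R+1))$. Testing with $\vartheta^2(U-V)$ and dividing by $\eta^2$, we see in the same way that $\vartheta JU$ is bounded in $L^2(\Rd\setminus\cO)$. In the remaining region we use \eqref{tail} and the interior estimates.

Along a subsequence, $z_j\to z$, and $U_j\to U$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The limit has norm $1$, satisfies \eqref{tail}, and violates \eqref{acc}. It is constant in each junction, and in each channel it depends only on the axial variable.

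{\em Step 2.} We identify $U$ in $\cN$. A function in $H^1(\cN)$ with the structure just described is the same as a family of $H^1$ functions on the intervals $[0,\ell_e]$ which match at the vertices of the graph. Let $\Psi\in H^1_0(\cO;W^n)$ have this structure in $\cN$, and use it as a test function.

The terms containing $\eta_j^{-3}$ vanish identically. The integrals over $\cO\setminus\cN$ are $O(\eta_j)$. The first-order term in the junctions is $O(\eta_j^{-1}\eta_j^{3/2})$. The term containing $\Lambda$ survives only in the sets $\Omega_i$. Passing to the limit, we get
\begin{equation*}
\sum_e\tau_e\int_0^{\ell_e}\big(a_e\langle U',\Psi'\rangle-\langle\beta_eU',\Psi\rangle\big)ds=-\langle z+\Xi(U)\Lambda,\Xi(\Psi)\rangle .
\end{equation*}
Hence, each column of $U$ solves \eqref{ode} on each link. By \eqref{ends}, the quantities \eqref{flux} vanish at the vertices other than the terminals, and
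\begin{equation*}
z=\widetilde Z_\tau\Xi(U)-\Xi(U)\Lambda .
\end{equation*}
Since $(U,z)$ violates \eqref{acc}, estimate \eqref{close} forces $\Xi(U)=0$. Then $z=0$ and, the graph being well posed, $U=0$ in $\cN$.

{\em Step 3.} The function $\vartheta U$ vanishes in $\cN$. We use it to test the equation for $U_j$, divide by $\eta_j$ and pass to the limit. We obtain $\int_{\cO\setminus\cN}|JU|^2dx=0$, so that $U=0$ in $\cO$. Outside $\overline\cO$ we have $\A U=0$, and $U$ has zero trace on $\partial\cO$. By elliptic regularity, $U$ is continuous up to $\partial\cO$, and Lemma \ref{ext} shows that it vanishes. This contradicts $\|(U,z)\|=1$.
\end{proof}

\subsection{From the medium to a drift}
We fix $\eta$ as in Proposition \ref{contrast}. The next step is to replace the additional diffusion by a drift.

\begin{prop}\label{drift}
There exist smooth functions $\rho_\tau>0$ and vector fields $\vv_\tau\in C_c^\infty(B(0,R+1);\Rd)$, $\tau\in\cK$, which depend continuously on $\tau$ in the supremum norm and have the following property. Estimate \eqref{acc} holds for every nonzero pair $(U,z)\in(X\cap W^{2,2}_{\rm loc})^n\times W^{n\times n}$ such that
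\begin{equation}\label{eqv}
\A_{\vv_\tau}U-\eta U\Lambda=\rho_\tau^{-1}\sum_{i=1}^n\psi_iz_i .
\end{equation}
\end{prop}

\begin{proof}
{\em Step 1.} Accuracy is preserved under approximation, in the following sense. Let $(\rho_\tau,A_\tau,\bm\phi_\tau)$ be an accurate family. Let $(\rho^j_\tau,A^j_\tau,\bm\phi^j_\tau)$ be families of media which are locally bounded, with $\rho^j_\tau$ bounded away from zero, uniformly in $j$ and $\tau$. Suppose that, whenever $\tau_j\to\tau$ along a subsequence,
\begin{enumerate}[\rm(i)]
\item
$\rho^j_{\tau_j}\to\rho_\tau$ and $\bm\phi^j_{\tau_j}\to\bm\phi_\tau$ in $L^2_{\rm loc}$;
\item
$A^j_{\tau_j}\nabla u_j\rightharpoonup A_\tau\nabla u$ in $L^2_{\rm loc}$, provided that $u_j\rightharpoonup u$ in $H^1_{\rm loc}$ and $\dv(A^j_{\tau_j}\nabla u_j)$ is bounded in $L^2_{\rm loc}$.
\end{enumerate}
Then the $j$-th family is accurate for large $j$.

Indeed, otherwise there would be solutions of norm $1$ violating \eqref{acc}. By \eqref{tail} and Caccioppoli's inequality, they are bounded in $H^1_{\rm loc}$. By (i), (ii) and \eqref{tail}, a subsequence converges to a solution in one of the limit media. This solution has norm $1$ and violates \eqref{acc}, which is impossible.

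{\em Step 2.} We remove the functions $s_1,\ldots,s_d$ one at a time. Suppose that we have an accurate family, continuous in $\tau$ with values in $L^\infty_{\rm loc}$, in which
\[
A=\rho Q+K+\operatorname{diag}(s_1,\ldots,s_l,0,\ldots,0),
\]
where $K$ is skew-symmetric, bounded and vanishes outside $\cO$. This is true for $l=d$, with $K=0$. Choose $i\neq l$ and set
\begin{equation*}
A^j=A-s_l\,\e_l\otimes\e_l+\sqrt{2a_{ii}s_l}\,\sin(jx_i)\,(\e_i\otimes\e_l-\e_l\otimes\e_i),
\end{equation*}
where $a_{ii}$ is the $i$-th diagonal entry of $A$. By Lemma \ref{lam}, condition (ii) is satisfied. For large $j$ we thus obtain an accurate family of the same form, with $l-1$ in place of $l$. After $d$ steps we reach $A=\rho Q+K$.

{\em Step 3.} Let $\rho^j$, $K^j$ and $\widetilde{\bm\phi}{}^j$ be the mollifications of $\rho$, $K$ and $\bm\phi$ at scale $1/(2j)$. Choose smooth matrix fields $Q^j$, independent of $\tau$, such that $|(Q^j-Q)\nabla\log\rho^j|\le1/j$ for all $\tau$. Set
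\begin{equation*}
A^j=\rho^jQ+K^j,\qquad\;\,\bm\phi^j=\widetilde{\bm\phi}{}^j+(Q^j-Q)\nabla\log\rho^j .
\end{equation*}
These coefficients converge boundedly and in $L^2_{\rm loc}$, uniformly in $\tau$. By Step 1, the family $(\rho^j,A^j,\bm\phi^j)$ is accurate for some $j$. Since $K^j$ is skew-symmetric, in this medium equation \eqref{eq} is precisely \eqref{eqv}, with $\rho_\tau=\rho^j$ and
\begin{equation*}
v_{\tau,k}=\widetilde\phi{}^j_k+(Q^j\nabla\log\rho^j)_k+\frac1{\rho^j}\sum_{h=1}^dD_hK^j_{hk}.\qedhere
\end{equation*}
\end{proof}

\subsection{Conclusion of the proof}\label{concl}
For $\tau\in\cK$, we define the operator $\mathcal T_\tau:D(\gen)^n\times W^{n\times n}\to X^n\times W^{n\times n}$ by
\begin{equation*}
\mathcal T_\tau(U,z)=\bigg(\A_{\vv_\tau}U-\eta U\Lambda-\rho_\tau^{-1}\sum_{i=1}^n\psi_iz_i,\ \Xi(U)\bigg).
\end{equation*}
By Proposition \ref{qc}(i), it depends continuously on $\tau$ in the operator norm, and it is a compact perturbation of $(U,z)\mapsto(\gen U-\eta U\Lambda,z)$. The latter operator is Fredholm of index zero. To see this, put $\Lambda$ in triangular form over $\mathbb C$, and use Proposition \ref{qc}(ii) and the inequality $\eta|\Lambda|<\omega$. By Proposition \ref{drift}, $\mathcal T_\tau$ is injective. Hence, it is invertible, and its inverse is continuous in $\tau$.

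For $y\in Y$ with $|y|\le r$, let $(U_y,z_y)=\mathcal T_{\tau(y)}^{-1}(0,\Xi^0)$. Estimate \eqref{acc} and formula \eqref{ideal} give
\begin{equation}\label{half}
|z_y-y|\le r/2 .
\end{equation}

We claim that $z_y\in Y$ and that the columns of $U_y$ add up to $\ww$. Let $\bm 1\in\R^n$ have all its entries equal to $1$, so that $\Lambda\bm 1=0$. Since $\Lambda$ is singular, there is a row vector $\sigma\neq0$ such that $\sigma\Lambda=0$. The pair $((U_y\bm 1-\ww)\sigma,(z_y\bm 1)\sigma)$ lies in the kernel of $\mathcal T_{\tau(y)}$. So it vanishes, which is the claim.

Therefore, $y\mapsto y-z_y$ maps the ball $\{y\in Y:|y|\le r\}$ continuously into itself. By Brouwer's theorem, $z_y=0$ for some $y$. Set $\vv=\vv_{\tau(y)}$ and $U=U_y$. Then $\A_{\vv}U=\eta U\Lambda$, and $U$ is of class $C^2$ by elliptic regularity. Its columns are linearly independent, since $\Xi(U)=\Xi^0$. Finally, $t\mapsto Ue^{\eta t\Lambda}$ is a classical solution of the parabolic system. Formula \eqref{realeq} thus follows from Proposition \ref{qc}(i), and Theorem \ref{real} is proved.\qed

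\section{Systems with quadratic growth}\label{s5}
Let $\mathfrak g$ be a linear space of real $m\times m$ matrices which contains the identity. We consider the systems
\begin{equation}\label{nl}
D_t\uu=\Delta\uu+\sum_{k=1}^d\mathcal B_k(t,x,J\uu)D_k\uu,\qquad\;\,\mathcal B_k(t,x,p)\in\mathfrak g,\quad|\mathcal B_k(t,x,p)|\le K|p| .
\end{equation}
The quadratic terms allowed by the structure condition of \cite{BF,XZ} are of this form, with $\mathfrak g$ the space of lower triangular matrices. The next theorem shows that no other linear constraint is of any use, except those contained in a conjugate of this one. Part (i) is a mild extension of those results, and its proof follows their scheme, which goes back to \cite{St}. The essentially new statement is (ii).

\begin{thm}\label{quad}
Let $d\ge2$.
\begin{enumerate}[\rm(i)]
\item
Suppose that $\mathfrak g$ is triangularizable. Then every classical solution to \eqref{nl} in $(-1,0)\times\Rd$ with $|\uu|\le M$ is H\"older continuous in $(-\frac12,0)\times\Rd$. The exponent and the norm are controlled in terms of $d$, $m$, $K$ and $M$ only.
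\item
Suppose that $\mathfrak g$ is not triangularizable. Then there is a system \eqref{nl}, with $\mathcal B_k\in C^\infty(\R\times\Rd\times\R^{m\times d};\mathfrak g)$, which has a bounded smooth solution in $(-\infty,0)\times\Rd$ with no limit at $(0,0)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Set $p^i=\nabla u_i$. In suitable orthonormal coordinates, and with a new constant $K$, we have $|D_tu_i-\Delta u_i|\le K|p|\sum_{j\le i}|p^j|$.

{\em Step 1.} We show that, for all $K,M>0$, there is a smooth function $h\ge0$ on $\Rm$, with $h(0)=0$, such that
\begin{equation}\label{lyap}
\sum_{i,j}D_{ij}h(y)\langle p^i,p^j\rangle\ge|p|^2+K|p|\sum_i|D_ih(y)|\sum_{j\le i}|p^j|
\end{equation}
for $|y|\le2M$ and all $p^1,\ldots,p^m\in\Rd$. We argue by induction on $m$. Let $g=g(y_2,\ldots,y_m)$ satisfy \eqref{lyap}, with $2K$ in place of $K$, for $p'=(p^2,\ldots,p^m)$. If $m=1$, take $g=0$. Set $\Theta=g+Ly_1^2$ and
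\begin{equation*}
\zeta=\sum_iD_i\Theta\,p^i,\qquad\;\,\Sigma=\sum_{i\ge2}|D_ig|\sum_{2\le j\le i}|p^j| .
\end{equation*}
Since $|D_1\Theta||p^1|\le|\zeta|+\Sigma$, we have
\begin{equation*}
K|p|\sum_i|D_i\Theta|\sum_{j\le i}|p^j|\le K|p||\zeta|+2K|p'|\Sigma+c|p||p^1|,
\end{equation*}
with $c$ independent of $L$. On the other hand,
\begin{equation*}
\sum_{i,j}D_{ij}\Theta\langle p^i,p^j\rangle+L|\zeta|^2\ge|p'|^2+2K|p'|\Sigma+2L|p^1|^2+L|\zeta|^2 .
\end{equation*}
For large $L$, the second right-hand side exceeds the first one by at least $|p|^2/2$. Hence, $h=2L^{-1}(e^{L\Theta}-1)$ satisfies \eqref{lyap}.

{\em Step 2.} Let $P_s$ be the heat semigroup. Fix $(t,x)\in(-\frac12,0)\times\Rd$ and set
\begin{equation*}
E(s)=\int_0^s\big(P_\sigma|J\uu(t-\sigma,\cdot)|^2\big)(x)\,d\sigma,\qquad\;\,0<s\le\tfrac12 .
\end{equation*}
If $|y|\le M$, then \eqref{lyap} gives $(D_t-\Delta)h(\uu-y)\le-|J\uu|^2$. Moreover, $0\le h(\uu-y)\le c|\uu-y|^2$. By comparison,
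\[
E(s)\le c\big(P_s|\uu(t-s,\cdot)-y|^2\big)(x).
\]
In particular, $E(\frac12)\le c$. Choosing $y=(P_s\uu(t-s,\cdot))(x)$ and using the Gaussian Poincar\'e inequality, we get $E(s)\le csE'(s)$ for almost every $s$. Hence, $E(s)\le cs^\gamma$ for some $\gamma\in(0,\frac12]$. By Duhamel's formula,
\[
|\uu(t,x)-(P_s\uu(t-s,\cdot))(x)|\le cs^\gamma .
\]
Now consider two points $(t,x)$ and $(t',x')$ with $t'\le t$ and $\delta=|x-x'|+|t-t'|^{1/2}\le\frac14$. At both of them, $\uu$ is within $c\delta^\gamma$ of the solution to the heat equation which equals $\uu$ at time $t'-\delta$. The values of this solution at the two points differ by at most $c\delta^{1/2}$. This proves (i).

\medskip

(ii) Let $\cA=\Delta-\frac12\langle x,\nabla\rangle$, and choose $B_k\in C_c^\infty(\Rd;\mathfrak g)$ whose values span $\mathfrak g$. By Example \ref{ex}, the construction of Section \ref{s4} applies. We use it with $n=2$ and $\Lambda=0$. Let $\cO'$ be a ball containing the supports of the $B_k$ and of all the $\vv_\tau$. Fix $\chi\in C^\infty(\R;[0,1])$, with $\chi=0$ in $(-\infty,1]$ and $\chi=1$ in $[2,+\infty)$. For $\delta>0$ and $\uu\in C^1(\overline{\cO'};W)$, set
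\begin{equation*}
{\bf F}_\tau(\uu)=\big(1-\chi(\delta^{-2}|J\uu|^2)\big)\sum_{k=1}^d(B_k+v_{\tau,k}I)D_k\uu .
\end{equation*}
Extended by zero, this function belongs to $X$, and its norm is at most $c\delta$.

For $y\in Y$ with $|y|\le r$, let $(U,z)$ be the image under $\mathcal T_{\tau(y)}^{-1}$ of
\[
\big(({\bf F}_{\tau(y)}(\uu),-{\bf F}_{\tau(y)}(\uu)),\,\Xi^0\big).
\]
The two columns of the datum cancel, so the argument in Subsection \ref{concl} shows that $z\in Y$. By \eqref{half}, $|z-y|\le r/2+c\delta\le r$ if $\delta$ is small. Let $\uu^1$ be the first column of $U$. The map $(y,\uu)\mapsto(y-z,\uu^1|_{\overline{\cO'}})$ is continuous from $\{|y|\le r\}\times C^1(\overline{\cO'};W)$ into a compact subset of the same set.

By Schauder's theorem, it has a fixed point. This provides a field $\vv=\vv_{\tau(y)}$ and a function ${\bf h}=\uu^1\in X$ such that
\begin{equation*}
\Delta{\bf h}-\tfrac12\langle x,\nabla\rangle{\bf h}+\chi(\delta^{-2}|J{\bf h}|^2)\sum_{k=1}^d(B_k+v_kI)D_k{\bf h}=0 .
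\end{equation*}
The function ${\bf h}$ is smooth. It is not constant, since $\int\psi_1{\bf h}\,dx=\ww$ and $\int\psi_2{\bf h}\,dx=0$. Near infinity we have $\cA{\bf h}=0$ and $\cA\sqrt\varphi<0$, while $|{\bf h}|=o(\sqrt\varphi)$. So ${\bf h}$ is bounded, by the maximum principle.

The function $\uu(t,x)={\bf h}(x/\sqrt{-t})$ is bounded and has no limit at $(0,0)$. It solves \eqref{nl} with
\begin{equation*}
\mathcal B_k(t,x,p)=\frac1{\sqrt{-t}}\,\chi\Big(\frac{-t|p|^2}{\delta^2}\Big)(B_k+v_kI)\Big(\frac x{\sqrt{-t}}\Big),\qquad\;\,t<0 .
\end{equation*}
These functions vanish unless $(-t)^{-1/2}\le|p|/\delta$. Hence, $|\mathcal B_k|\le K|p|$ for some $K$, and their extensions by zero to $t\ge0$ are smooth.
\end{proof}

\appendix
\section{Two auxiliary lemmas}\label{app}
Both lemmas are classical. We prove them in the form in which they have been used.

\begin{lemm}\label{lie}
Let $\mathfrak l$ be a Lie algebra of real $m\times m$ matrices, each of which has only real eigenvalues. Then $\mathfrak l$ is triangularizable over $\R$.
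\end{lemm}

\begin{proof}
The invariant form ${\rm Tr}(HH')$ is positive semidefinite on $\mathfrak l$. Its kernel $\mathfrak n$ is an ideal, and it consists of nilpotent matrices, since ${\rm Tr}(H^2)$ is the sum of the squares of the eigenvalues of $H$. On $\mathfrak l/\mathfrak n$ the form is an inner product, for which ${\rm ad}\,H$ is skew-symmetric. The eigenvalues of ${\rm ad}\,H$ are differences of eigenvalues of $H$, so they are real. Hence, ${\rm ad}\,H$ vanishes on $\mathfrak l/\mathfrak n$, i.e., $[\mathfrak l,\mathfrak l]\subset\mathfrak n$.

By Engel's theorem, the common kernel of the elements of $\mathfrak n$ is not trivial. It is invariant under $\mathfrak l$, which acts on it by commuting operators with real eigenvalues. These have a common real eigenvector. We pass to the quotient by this vector and argue by induction on $m$.
\end{proof}

The second lemma is a particular case of the lamination formula of Murat and Tartar (see \cite{Ta}).

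\begin{lemm}\label{lam}
Let $i\neq l$. Suppose that the matrix fields $A_j$ and the functions $k_j$ converge in $L^\infty_{\rm loc}(\Rd)$ to $A=(a_{hk})$ and $k$, and that $a_{ii}$ is bounded from below by a positive constant. Let $u_j\rightharpoonup u$ in $H^1_{\rm loc}(\Rd)$ and set
\begin{equation*}
\sigma_j=A_j\nabla u_j+k_j\sin(jx_i)\,(D_lu_j\,\e_i-D_iu_j\,\e_l).
\end{equation*}
If $\dv\sigma_j$ is bounded in $L^2_{\rm loc}(\Rd)$, then $\sigma_j\rightharpoonup A\nabla u+\frac{k^2}{2a_{ii}}D_lu\,\e_l$ in $L^2_{\rm loc}(\Rd;\Rd)$.
\end{lemm}

\begin{proof}
All the limits below are weak limits in $L^2_{\rm loc}$. For $h\neq i$, we have $\sin^q(jx_i)D_hu_j=D_h(\sin^q(jx_i)u_j)$, and $u_j$ converges strongly in $L^2_{\rm loc}$. Hence,
\begin{equation*}
\sin(jx_i)D_hu_j\rightharpoonup0,\qquad\;\,\sin^2(jx_i)D_hu_j\rightharpoonup\tfrac12D_hu .
\end{equation*}
Testing $\dv\sigma_j$ with $j^{-1}\cos(jx_i)\vartheta$, where $\vartheta\in C_c^\infty(\Rd)$, we see that $\sin(jx_i)\sigma_{j,i}\rightharpoonup0$. We insert the expression of $\sigma_{j,i}$ and use the previous limits. We obtain $a_{ii}\sin(jx_i)D_iu_j\rightharpoonup-\frac k2D_lu$, and the assertion follows.
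\end{proof}

\end{document}
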